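# Optimal Polarization Rates for Sources on Compact Connected Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sriramu, Gavalakis, Kontoyiannis, and Wagner proved that Arıkan's transform polarizes sources on compact connected abelian groups, meaning that only a vanishing fraction of the $N$ transformed variables remain informative. They observed that this fraction need not decay faster than $1/\log N$, and left open whether other transforms can do better. We answer this question and find the optimal rate on every compact connected metrizable group, abelian or not. Consider all transforms built from the group operations whose inverses consist of words of length at most $\Lambda$. Our main result is that the smallest informative fraction is asymptotically $\kappa/\log\Lambda$, where $\kappa$ is the largest information per dimension in a Lie quotient of the group. Hence, no fixed kernel beats the order $1/\log N$ on any source. With longer words, every polynomial rate is attainable, and the number of informative variables can be reduced to three.

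For abelian groups, we also give an explicit transform that uses $O(N)$ additions and leaves one informative variable.

## I. Introduction

A polarizing transform redistributes the information in $N$ independent samples so that almost every transformed variable becomes extremal [1], [2]. Once this is known to happen, it is natural to ask, "How quickly can the exceptional variables become rare?". Over prime alphabets, their fraction decays as a power of $N$ [3]–[5]. For binary-input symmetric channels, large kernels bring the exponent arbitrarily close to the optimal value $1/2$ [6].

Much less is known for continuous alphabets [7]. A variable on the circle cannot be more random than the uniform distribution, but it can be arbitrarily concentrated. Polarization is therefore one-sided: most variables become uniform, and the information collects in the rest. Motivated by channel simulation [8], Sriramu, Gavalakis, Kontoyiannis, and Wagner [9] recently proved this for Arıkan's transform on compact connected abelian groups. Using an entropy inequality from [10], they bounded the informative fraction by $O((\log N)^{-1/12})$. They also gave a source for which this fraction is $\Omega(1/\log N)$, and closed with the question of whether other transforms can accelerate polarization.

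Here, we determine how much acceleration is possible. We allow every invertible transform composed of multiplications and inversions, and let $\Lambda$ be the length of the longest word in its inverse. For Arıkan's transform, $\Lambda\le N$. We show that the best informative fraction is asymptotically $\kappa/\log\Lambda$, where $\kappa$ is an explicit functional of the source. The optimal transforms use $O(N\log\Lambda)$ group operations. The only assumption on the source is that its conditional differential entropy is finite and nonzero. The result covers non-abelian groups such as $SO(3)$, which are not treated in [9].

The construction uses one sample to index a random codebook that masks many other samples. Its analysis is a soft-covering argument in the tradition of [11], [12], with Jensen's inequality applied as in [13]. Codewords given by words in a group are not pairwise independent, so one obtains a separate condition for each quotient group. A similar effect is familiar from finite abelian group codes [14]. The main new step is a family of random words that decorrelates any two points at distance more than $1/L$, while having length only $O(L\log L)$.

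Section IV gives an explicit transform for abelian groups, which is closely related to shift-map analog codes [15], [16]. Its analysis is elementary and already answers the question of [9] affirmatively, although it need not attain the constant $\kappa$.

## II. The Polarization Problem

Let $G$ be a compact connected metrizable group with Haar probability measure $\mu$. A *source* is a pair $(X,Y)$, where $Y\in G$ and the side information $X$ takes values in a standard Borel space. For a random vector $V\in G^m$ and side information $S$, define

$$J(V|S)\triangleq\mathbb E\,D\big(P_{V|S}\,\|\,\mu^{\otimes m}\big)=-h(V|S).$$

Logarithms are natural, and we assume that $J_0\triangleq J(Y|X)$ lies in $(0,\infty)$.

The functional $J$ obeys the chain rule and can only increase under further conditioning. In particular, it is superadditive in the coordinates of $V$. It is invariant under Haar-preserving bijections, which may depend on $S$, and it can only decrease when $V$ is mapped to a quotient group. We need two further standard facts.

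**Lemma 1.**

(a) *If, for almost every $x$, the law of $Y_n'$ given $X=x$ converges weakly to that of $Y$, then $\liminf_n J(Y_n'|X)\ge J(Y|X)$.*

(b) *If $\xi\in G^m$ is independent of $(V,S)$ and $J(V|S)<\infty$, then*
$$J(V|S)-J(\xi V|S)=I(\xi;\xi V|S).$$

*Proof.* Part (a) follows from the weak lower semicontinuity of divergence and Fatou's lemma. For (b), translation invariance gives $J(V|S)=J(\xi V|\xi,S)$. ∎

**Definition 2.** A *transform* $T$ is a map $G^N\to G^N$ obtained by composing moves that swap two coordinates, invert one coordinate, or multiply one coordinate by another. Equivalently, it is given by an automorphism of the free group on $N$ letters. Each coordinate of $T^{-1}$ is then a word in the transformed variables and their inverses. The *length* of $T$ is the length of the longest of these words.

Let $(X_i,Y_i)$ be independent copies of the source, and let $U^N=T(Y^N)$. Since $T$ preserves Haar measure, the numbers

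$$J_i\triangleq J(U_i|U^{i-1},X^N),\qquad i=1,\dots,N,$$

sum to $NJ_0$. As in [9], we count the *informative* indices,

$$K_\epsilon(T)\triangleq|\{i: J_i\ge\epsilon\}|.$$

Let $K_\epsilon^*(N,\Lambda)$ be the minimum of $K_\epsilon(T)$ over transforms of length at most $\Lambda$.

**Definition 3.** For a closed normal subgroup $H\ne G$ such that $G/H$ is a Lie group, let $J_H\triangleq J(YH|X)$. The *slope* of the source is

$$\kappa\triangleq\sup_H\frac{J_H}{\dim(G/H)}.$$

Each denominator is at least 1 because $G$ is connected, so $\kappa\le J_0$. By the Peter–Weyl theorem, every neighborhood of the identity contains such an $H$. Moreover, $J_H=J(\xi Y|X)$ when $\xi$ is Haar distributed on $H$. Thus, Lemma 1(a) gives $\sup_HJ_H=J_0$, and hence $\kappa>0$.

The next lemma limits the information that a few indices can absorb.

**Lemma 4.** *Let $G/H$ be a Lie quotient of dimension $d\ge1$. There are a constant $C$ and a function $J_H(\eta)$, tending to $J_H$ as $\eta\to0$, with the following property. For every $\eta\in(0,1]$, every transform of length at most $\Lambda$ satisfies*

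$$K_\epsilon(T)\,\big(d\log(\Lambda/\eta)+C\big)\ge N\,\big(J_H(\eta)-\epsilon\big).$$

*Proof.* Give $G/H$ a bi-invariant Riemannian metric, and use bars for images in $G/H$. Let $J_H(\eta)$ be the infimum of $J(Y'|X)$ over all $Y'$, jointly distributed with $(X,\bar Y)$, that lie within distance $\eta$ of $\bar Y$ almost surely. By Lemma 1(a), $J_H(\eta)\to J_H$.

For each informative index, let $U_i'$ be $\bar U_i$ multiplied by an independent uniform element of the ball of radius $\eta/\Lambda$ about the identity. For the other indices, let $U_i'=\bar U_i$. A ball of radius $\tau\le1$ has measure at least $e^{-C}\tau^d$. So, for an informative index, conditioning also on $\bar U_i$ gives

$$J(U_i'|U'^{\,i-1},X^N)\le d\log(\Lambda/\eta)+C.$$

For any other index, conditioning on $U^{i-1}$ and the earlier perturbations bounds the same quantity by $J_i<\epsilon$. The chain rule now yields

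$$J(U'^N|X^N)\le\epsilon N+K_\epsilon(T)\big(d\log(\Lambda/\eta)+C\big).$$

Let $Y'^N=T^{-1}(U'^N)$. Moving every letter of a word of length $\Lambda$ by at most $\eta/\Lambda$ moves its value by at most $\eta$. Hence, each $Y_j'$ is within $\eta$ of $\bar Y_j$, and

$$J(U'^N|X^N)=J(Y'^N|X^N)\ge\sum_{j=1}^NJ(Y_j'|X_j)\ge NJ_H(\eta).\qquad∎$$

**Remark 5.** For abelian $G$, transforms are matrices in $GL_N(\mathbb Z)$. The proof then remains valid with $\Lambda$ equal to the largest absolute row sum of $T^{-1}$.

For the matching construction, let $(X_0,Z),(X_1,Y_1),\dots,(X_b,Y_b)$ be independent copies of the source. Let $A=(A_1,A_2)$ consist of two further independent copies of $Y$. Given words $w_1,\dots,w_b$ in three letters, define

$$U_j\triangleq Y_j\,w_j(A,Z)^{-1},\qquad S\triangleq(A,X_0,X_1,\dots,X_b).\tag{1}$$

We call $Z$ the *pivot*.

**Lemma 6.** *For every $\eta>0$, there is a constant $C$ such that the following holds for all large powers of two $L$. With $b=\lfloor\kappa^{-1}\log L\rfloor$, there are words $w_1,\dots,w_b$ for which*

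$$J(U^b|S)\le\eta b.$$

*Each word has length at most $CL\log L$ and can be evaluated with $C\log L$ group operations. If $G$ is abelian, the words need not involve $A$.*

*Proof.* See Section III-C. ∎

**Corollary 7.** *In Lemma 6, one can select and order $b'\ge(1-\eta/\epsilon)b$ of the words so that $J(U_j|U^{j-1},S)<\epsilon$ for all $j\le b'$.*

*Proof.* Starting from $P=\emptyset$, repeatedly append to $P$ an index $j\notin P$ with $J(U_j|U_P,S)<\epsilon$. When no such index remains, the chain rule and superadditivity give

$$\eta b\ge J(U^b|S)\ge\sum_{j\notin P}J(U_j|U_P,S)\ge\epsilon\,(b-|P|).\qquad∎$$

We can now state the main result.

**Theorem 8.** *For every source and all $\epsilon,\gamma>0$, there is a $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$ and all $N$,*

$$\frac{(\kappa-\epsilon-\gamma)N}{\log\Lambda}\;\le\;K^*_\epsilon(N,\Lambda)\;\le\;\left\lceil\frac{(\kappa+\gamma)N}{\log\Lambda}\right\rceil+2.$$

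*The term $2$ can be dropped if $G$ is abelian. The upper bound is attained by a transform that, like its inverse, can be evaluated with $O(N\log\Lambda)$ group operations.*

*Proof.* For the lower bound, choose $H$ and then $\eta$ so that $J_H(\eta)/d>\kappa-\gamma/2$. Since $d\ge1$, Lemma 4 gives the claim for large $\Lambda$.

For the upper bound, we may assume that $N\ge3$. Apply Corollary 7 with a small $\eta$, taking $L$ to be the largest power of two with $1+CL\log L\le\Lambda$. Then $\log L=(1-o(1))\log\Lambda$. So, for small enough $\eta$ and large $\Lambda$, we have $b'\ge(\log\Lambda)/(\kappa+\gamma)$.

The transform first outputs $Y_1$ and $Y_2$, which serve as $A$. The other samples are divided into blocks of size $b'+1$, the last of which may be shorter. In each block, one sample is designated as the pivot. The remaining samples are transformed by (1) and output in the order of Corollary 7, followed by the pivot. The inverse is $Y_j=U_jw_j(A,Z)$, so the length is at most $\Lambda$.

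Given $A$ and $X^N$, the blocks are independent. Hence, the values $J_i$ at the non-pivot positions of a block are exactly those in Corollary 7. Only the pivots and the first two outputs can be informative. For abelian $G$, the samples $A$ are not needed. The operation count follows from Lemma 6. ∎

**Corollary 9.** *Fix a source and $0<\epsilon<\kappa$.*

1. *Every transform with $O(\log N)$ layers of a fixed kernel leaves an $\Omega(1/\log N)$ fraction of informative indices. This includes all Kronecker powers.*
2. *A fraction of at most $(\kappa+o(1))/\log N$ is attainable with length $N$ and $O(N\log N)$ operations.*
3. *For $0<\alpha\le1$, a fraction $O(N^{-\alpha})$ is attainable with $\log\Lambda=O(N^\alpha)$, and requires $\log\Lambda=\Omega(N^\alpha)$.*
4. *For any $\gamma>0$ and large $N$, length $e^{(\kappa+\gamma)N}$ suffices to leave at most three informative indices, or one if $G$ is abelian.*

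*Proof.* Length is submultiplicative under composition, so the transforms in the first statement have length $N^{O(1)}$. All four statements then follow from Theorem 8. ∎

### A. Examples

**Example 10.** Every nontrivial quotient of the circle has dimension 1, so $\kappa=J_0$. For $Y$ uniform on $[0,1/2]$, which is the slow example of [9], the optimal fraction tends to behave as $1/\log_2\Lambda$ when $\epsilon$ is small. Precisely, $K_\epsilon^*\log_2\Lambda/N$ lies between $1-\epsilon/\log2-o(1)$ and $1+o(1)$ whenever $\Lambda\to\infty$ and $\log\Lambda=o(N)$.

**Example 11.** On the two-dimensional torus, let the coordinates be independent sources with informations $J'$ and $J''$. A one-dimensional quotient carries at most $\max(J',J'')$, with equality for one of the coordinate projections. A two-dimensional quotient carries at most $J'+J''$. Thus, $\kappa=\max(J',J'')$, which can exceed $J_0/\dim G$.

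**Example 12.** The group $SO(3)$ has no nontrivial proper closed normal subgroup. Thus, $\kappa=J_0/3$ for every source of random rotations.

## III. Kernels Built from Random Words

### A. Intuitive Approach

We first explain informally why Lemma 6 should hold. In (1), the samples $Y^b$ are masked by a codeword $(w_1(A,Z),\dots,w_b(A,Z))$ indexed by the pivot. For the result to look uniform, soft covering calls for about $e^{bJ_0}$ roughly independent codewords. Words of length $L$ can distinguish points at distance about $1/L$, so a $d$-dimensional pivot supplies about $L^d$ codewords. This suggests the condition $bJ_0\le d\log L$. The same count applies in every Lie quotient, and together these conditions read $b\kappa\le\log L$.

On the circle, the words can be random multiples of $Z$. In a non-abelian group, powers of $Z$ do not suffice. They commute with one another, and high powers of a Haar element are not Haar distributed [17]. We will use powers of several translates of $Z$ to magnify small differences, and multiplication by $A_1$ and $A_2$ to spread these differences over the group.

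### B. Rigorous Approach

Fix a finite set $\mathcal R$ of nontrivial irreducible unitary representations of $G$, each of dimension at most $n$. We write $\mathbf 1$ for an identity matrix and $\|\cdot\|$ for the Frobenius norm.

Let $\mathcal V$ be a finite set of words in two letters that contains the empty word, and let $c\in(0,1]$. Call $a\in G^2$ *generic* if, for every $\sigma\in\mathcal R$ and every matrix $E$ of the matching size,

$$\max_{v\in\mathcal V}\big|\operatorname{tr}\big(\sigma(v(a))E\big)\big|\ge c\,\|E\|,\tag{2}$$

$$\max_{v\in\mathcal V}\big\|\sigma(v(a))E-E\sigma(v(a))\big\|\ge c\min_{\alpha\in\mathbb C}\|E-\alpha\mathbf 1\|.\tag{3}$$

**Lemma 13.** *For every $\eta>0$, one can choose $\mathcal V$ and $c$ so that $A$ is generic with probability at least $1-\eta$. If $G$ is abelian, the empty word alone suffices.*

*Proof.* By the theorem of Schreier and Ulam [18], Haar-almost every pair in a compact connected metrizable group generates a dense subgroup. Since $J_0<\infty$, the law of $A$ is absolutely continuous, so $A$ has this property almost surely.

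For such a pair $a$, each $\sigma$ is irreducible on the generated subgroup. By Burnside's theorem, finitely many of the matrices $\sigma(v(a))$ then span the full matrix algebra. For these words, the two sides of (2) are seminorms with the same null space, and the same is true of (3). So both inequalities hold for some $c>0$.

Now let $\mathcal V$ consist of all words of length at most $k$, and let $c=1/k$. The sets of generic pairs increase with $k$, and their union has probability 1. In the abelian case, every $\sigma$ is one-dimensional, and (2) and (3) hold with $c=1$. ∎

For a power of two $L\ge2$, consider the following set of $O(\log L)$ words in the letters $(a_1,a_2,z)$:

$$\mathcal W\triangleq\mathcal V\cup\{(vz)^M: v\in\mathcal V,\ M=1,2,4,\dots,L\}.$$

Given $a$, $\sigma$, and $z,\zeta\in G$, we abbreviate $P_t\triangleq\sigma(t(a,z))$ and $P_t'\triangleq\sigma(t(a,z\zeta))$.

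**Lemma 14.** *If $a$ is generic and $\|\sigma(\zeta)-\mathbf 1\|>1/L$, then*

$$\max_{t\in\mathcal W}\|P_t-P_t'\|\ge c_1\triangleq\frac{c^2}{8n}.$$

*Proof.* Let $E=\sigma(\zeta)-\mathbf 1$, $\rho=\|E\|$, and $c_0=c/(2\sqrt n)$, so that $c_1=c_0^2/2$. If $\rho>c_0$, the word $t=z$ gives $\|P_t-P_t'\|=\rho>c_1$.

Otherwise, let $M$ be the largest power of two with $M\rho\le c_0$. Then $1\le M\le L$ and $M\rho>c_0/2$. Applying (2) to $\sigma(z)E$, we find a $v\in\mathcal V$ such that $g=\sigma(v(a)z)$ satisfies $|\operatorname{tr}(gE)|\ge c\rho$. With $g'=g(\mathbf 1+E)$, we have

$$g^{-M}g'^M=\big(\mathbf 1+g^{-(M-1)}Eg^{M-1}\big)\cdots\big(\mathbf 1+g^{-1}Eg\big)\big(\mathbf 1+E\big).$$

Expanding the product gives

$$g^{-M}g'^M-\mathbf 1=\sum_{k=0}^{M-1}g^{-k}Eg^k+R,$$

where $\|R\|\le(1+\rho)^M-1-M\rho\le(M\rho)^2$. We multiply by $g$ and take the trace. Every term of the sum contributes $\operatorname{tr}(gE)$. Since $|\operatorname{tr}(QF)|\le\sqrt n\,\|F\|$ for unitary $Q$, it follows that

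$$\|g'^M-g^M\|\ge\frac{cM\rho}{\sqrt n}-(M\rho)^2=M\rho\,(2c_0-M\rho)\ge\frac{c_0^2}{2}.$$

Thus, $t=(vz)^M$ has the required property. ∎

**Lemma 15.** *For every $\beta>0$, there is a constant $C$ such that, for every power of two $L\ge2$, there is a random word $w$ with the following properties. It is a product of at most $C\log L$ elements of $\mathcal W$ and their inverses. For all generic $a$, all $z,\zeta\in G$, and all $\sigma\in\mathcal R$ with $\|\sigma(\zeta)-\mathbf 1\|>1/L$,*

$$\big\|\mathbb E_w\,\sigma\big(w(a,z)^{-1}w(a,z\zeta)\big)\big\|\le\beta.$$

*Proof.* First, we show that no matrix nearly intertwines all of the pairs $(P_t,P_t')$. For a matrix $F$, let $\theta=\max_{t\in\mathcal W}\|P_tF-FP_t'\|$. Since $P_t=P_t'$ for $t\in\mathcal V$, (3) gives $F=\alpha\mathbf 1+F_0$ with $\|F_0\|\le\theta/c$. The word from Lemma 14 then gives $\theta\ge|\alpha|c_1-2\|F_0\|$. Thus, both $|\alpha|$ and $\|F_0\|$ are at most constant multiples of $\theta$, and

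$$\theta\ge c_2\|F\|\tag{4}$$

for a constant $c_2>0$ that depends only on $c$ and $n$.

Let $\tau$ be the empty word with probability $1/2$. Otherwise, let it be a uniform element of $\mathcal W$, raised to a uniform power $\pm1$. The maps $\Psi_t:F\mapsto P_t^{-1}FP_t'$ are unitary for the Frobenius inner product, and

$$\Phi\triangleq\mathbb E\,\Psi_\tau=\frac12\,\mathrm{Id}+\frac1{4|\mathcal W|}\sum_{t\in\mathcal W}(\Psi_t+\Psi_t^*)$$

is positive semidefinite. By (4),

$$\langle F,F-\Phi F\rangle=\frac1{4|\mathcal W|}\sum_{t\in\mathcal W}\|P_tF-FP_t'\|^2\ge\frac{c_2^2}{4|\mathcal W|}\|F\|^2.$$

Take $w=\tau_1\cdots\tau_m$, where the factors are independent copies of $\tau$. The expectation in the lemma equals $\Phi^m(\mathbf 1)$, whose norm is at most $\sqrt n\,(1-c_2^2/(4|\mathcal W|))^m$. This is at most $\beta$ for some $m=O(|\mathcal W|)=O(\log L)$. ∎

The word $w$ has length $O(L\log L)$. Repeated squaring evaluates all of $\mathcal W$ in $O(\log L)$ operations, so $w$ can also be evaluated in $O(\log L)$ operations.

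### C. Proof of Lemma 6

It suffices to prove the bound $(3+J_0)\eta b$ in place of $\eta b$. Below, $C$ denotes constants that do not depend on $L$.

First, we reduce to sources with finitely many Fourier modes. By the Peter–Weyl theorem, there are probability densities on $G$ that are finite combinations of matrix coefficients and are concentrated arbitrarily near the identity. For example, one can normalize the squared modulus of an $L^2$ approximation to the indicator of a small neighborhood. By Lemma 1(a), we can choose such a density $\phi$ so that

$$J(\tilde Y|X)\ge J_0-\eta,$$

where $\tilde Y=\xi Y$ and $\xi$ is independent with density $\phi$. Given $X=x$, the variable $\tilde Y$ has a density of the form

$$f_x(y)=1+\sum_{\sigma\in\mathcal R}\operatorname{tr}\big(F_{x,\sigma}\,\sigma(y)\big)\le\|\phi\|_\infty.$$

Here, $\mathcal R$ is a finite set of nontrivial irreducible representations, and $\sum_\sigma\|F_{x,\sigma}\|\le C_0$. Both $\mathcal R$ and $C_0$ depend only on $\phi$.

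Let $\tilde Y_j=\xi_jY_j$ and $\tilde U_j=\xi_jU_j$, with independent copies $\xi_j$ of $\xi$. For any fixed words, $\tilde U^b$ is a function of $(\tilde Y^b,Z,A)$. Therefore, Lemma 1(b) and data processing give

$$J(U^b|S)-J(\tilde U^b|S)=I(\xi^b;\tilde U^b|S)\le b\,I(\xi;\tilde Y|X)\le\eta b.\tag{5}$$

Now choose $\mathcal V$ and $c$ by Lemma 13. Draw $w_1,\dots,w_b$ independently as in Lemma 15, with $\beta=\eta/C_0$. Conditioned on any value $A=a$, revealing $Z$ shows that the information in $\tilde U^b$ is at most $bJ_0$. So the non-generic values contribute at most $\eta J_0b$ to $J(\tilde U^b|S)$. We fix a generic $a$ from now on and omit it from the notation.

Next, we remove the dependence on the law of the pivot. Let $q$ be the density of $\tilde U^b$ given the side information and the words. If the pivot were Haar distributed, this density would instead be

$$q_0(u^b)=\int\prod_{j=1}^bf_{X_j}\big(u_jw_j(z')\big)\,\mu(\mathrm dz').$$

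By data processing, $\mathbb E\log(q/q_0)(\tilde U^b)\le J(Z|X_0)=J_0$. We substitute $z'=Z\zeta$ and apply Jensen's inequality to the average over the independent words. This gives

$$\mathbb E\log q(\tilde U^b)\le J_0+\mathbb E\log\int\prod_{j=1}^br_{j,\zeta}(\tilde Y_j)\,\mu(\mathrm d\zeta),\tag{6}$$

where

$$r_{j,\zeta}(y)\triangleq\mathbb E_wf_{X_j}\big(y\,w(Z)^{-1}w(Z\zeta)\big)=1+\sum_{\sigma\in\mathcal R}\operatorname{tr}\big(F_{X_j,\sigma}\,\sigma(y)\,Q_\sigma\big)$$

and $Q_\sigma=\mathbb E_w\,\sigma(w(Z)^{-1}w(Z\zeta))$. Each $r_{j,\zeta}$ is a probability density on $G$.

We now split the integral according to the representations in which $\zeta$ is nearly trivial. For $B\subseteq\mathcal R$, let $\Omega_B$ be the set of $\zeta$ for which

$$\{\sigma\in\mathcal R:\|\sigma(\zeta)-\mathbf 1\|\le1/L\}=B.$$

Let $H_B=\bigcap_{\sigma\in B}\ker\sigma$, with $H_\emptyset=G$, and let $d_B=\dim(G/H_B)$. The direct sum of the representations in $B$ identifies $G/H_B$ with a compact $d_B$-dimensional matrix group. It maps $\Omega_B$ into a ball of radius $O(1/L)$ in this group. Hence,

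$$\mu(\Omega_B)\le CL^{-d_B}.\tag{7}$$

Let a superscript $B$ denote the average of a function over the cosets of $H_B$. Since $H_B$ is normal, the vectors fixed by $\sigma(H_B)$ form an invariant subspace. So averaging retains the terms for which $\sigma$ is trivial on $H_B$, and removes all others. Every removed term has $\sigma\notin B$. For $\zeta\in\Omega_B$, Lemma 15 therefore implies

$$r_{j,\zeta}\le r^B_{j,\zeta}+C_0\beta=r^B_{j,\zeta}+\eta.$$

It follows that the integral in (6) is at most $\sum_BR_Be^{\Sigma_B}$, where

$$R_B\triangleq L^{d_B}\int_{\Omega_B}\prod_{j=1}^b\frac{r^B_{j,\zeta}(\tilde Y_j)+\eta}{f^B_{X_j}(\tilde Y_j)}\,\mu(\mathrm d\zeta),$$

$$\Sigma_B\triangleq\sum_{j=1}^b\log f^B_{X_j}(\tilde Y_j)-d_B\log L.$$

To bound $R_B$, note that $f_x^B$ is the conditional density of the coset $\tilde YH_B$. Given $Z$ and the side information, the factors in $R_B$ are thus independent, and each has mean at most $\int(r^B_{j,\zeta}+\eta)\,\mathrm d\mu=1+\eta$. Together with (7), this gives $\mathbb ER_B\le C(1+\eta)^b$.

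To bound $\Sigma_B$, note that each of its $b$ independent summands has mean $J(\tilde YH_B|X)$. This is at most $\kappa d_B$, by Lemma 1(b) and Definition 3. Since $b\kappa\le\log L$, we have $\mathbb E\Sigma_B\le0$. The summands have bounded variance, because $f_x^B\le\|\phi\|_\infty$ and $t\log^2t$ is bounded on bounded intervals. Hence, $\mathbb E\max(\Sigma_B,0)\le C\sqrt b$.

There are only finitely many sets $B$. So (6) and Jensen's inequality give

$$\mathbb E\log q(\tilde U^b)\le J_0+\mathbb E\max_B\Sigma_B+\log\sum_B\mathbb ER_B\le\eta b+C\sqrt b+C,$$

uniformly over generic $a$. Adding the non-generic contribution and (5), we find that the average of $J(U^b|S)$ over the words is at most $(2+J_0)\eta b+C\sqrt b+C$. For large $L$, some choice of words therefore satisfies $J(U^b|S)\le(3+J_0)\eta b$. The claims about length, evaluation, and abelian groups follow from Lemmas 13 and 15. ∎

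## IV. An Explicit Transform for Abelian Groups

The transforms above are chosen at random and depend on the source. For abelian groups, a single integer parameter is enough if one gives up the optimal constant. Write $G$ additively and, for an integer $M\ge2$, define

$$U_i=Y_i+MY_{i+1}\quad(i<N),\qquad U_N=Y_N.\tag{8}$$

This transform and its inverse use $O(N\log M)$ additions and subtractions. Its length is $1+M+\dots+M^{N-1}<M^N$.

**Theorem 16.** *For every source on a compact connected metrizable abelian group, there is a function $\delta(M)\to0$ such that (8) satisfies $J_i\le\delta(M)$ for all $N$ and all $i<N$. On a torus, one can take $\delta(M)=J(MY|X)$.*

*Proof.* Since $U^{i-1}$ is a function of $Y^i$, we have

$$J_i\le J(U_i|Y^i,X^N)=J(MY|X).\tag{9}$$

Suppose first that $G$ is a torus, identified with $[0,1)^d$. The bijection $y\mapsto(\lfloor My\rfloor,\,My\bmod1)$ carries Haar measure to a product of uniform measures. Let $Y'$ be uniform on the cell of side $1/M$ that contains $Y$. Superadditivity gives

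$$J_0\ge J(Y'|X)+J(MY|X).$$

By Lemma 1(a), $J(Y'|X)\to J_0$. Hence, $J(MY|X)\to0$.

For general $G$, multiplication by $M$ can be a bijection, so (9) is not sufficient. Extend (8) to the stationary sequence $V_i=Y_i+MY_{i+1}$, $i\ge1$. The numbers $J(V_i|V^{i-1},X^\infty)$ are nondecreasing by stationarity, and they equal $J_i$ for $i<N$. They are therefore bounded by $\lim_m\frac1mJ(V^m|X^\infty)$.

Let $G/H$ be a torus, and use bars for images in it. Adding independent Haar elements of $H$ to $Y^{m+1}$ adds independent Haar elements of $H$ to $V^m$. As in (5), Lemma 1(b) and data processing give

$$J(V^m|X^\infty)\le J(\bar V^m|X^\infty)+(m+1)(J_0-J_H).$$

By (9), the first term on the right is at most $mJ(M\bar Y|X)$. Thus, we may take

$$\delta(M)=\inf_H\big[J_0-J_H+J(M\bar Y|X)\big].$$

This tends to zero by the torus case, because $\sup_HJ_H=J_0$. ∎

For fixed $\epsilon$, a constant $M$ therefore leaves only the last index informative. Applying (8) separately to $K$ nearly equal blocks leaves at most $K$ informative indices, with $\log\Lambda\le\lceil N/K\rceil\log M$. For $\epsilon<\kappa$, Theorem 8 shows that this is optimal up to a constant factor.

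**Example 17.** Two sources on the circle are studied in [9]: the cosine channel, with conditional density $f_x(y)=1+\alpha\cos2\pi(y-x)$, and the uniform distribution on $[0,1/2]$. In both, $2Y$ is uniform given $X$. So (8) with $M=2$ gives

$$J_1=\dots=J_{N-1}=0,\qquad J_N=NJ_0.$$

For the second source, the length is $2^N-1$, which matches the optimal exponent $\kappa=\log2$.

The last variable can also be sampled exactly in $N$ steps, given $U^{N-1}$ and $X^N$. Draw $Y_1$ from $f_{X_1}$. Then choose each $Y_{i+1}$ from the two solutions $y$ of $2y=U_i-Y_i$, with probabilities $f_{X_{i+1}}(y)/2$. This is valid because $U_i$ is independent of $Y^i$ given $X^N$.

## V. Conclusion

We have determined the optimal rate of one-sided polarization on compact connected metrizable groups. Among transforms of length $\Lambda$, the smallest informative fraction is asymptotically $\kappa/\log\Lambda$, up to the threshold $\epsilon$ in the numerator. The slow rate found in [9] is thus unavoidable for every source and every fixed kernel. It disappears once long words are allowed, and repeated squaring makes these words inexpensive to evaluate. For abelian groups, a bidiagonal transform leaves one informative index with a linear number of additions.

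These results do not by themselves give an efficient channel simulator. The remaining informative variables carry a large amount of information, and generic simulation methods take time exponential in that amount. Two questions remain. First, can accelerated transforms be designed so that the informative channels are also easy to simulate at nearly optimal rate? Second, can the slope $\kappa$ be attained by explicit transforms with $O(N)$ operations, in particular on non-abelian groups?
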